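\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\GG{\mathcal{G}}
\def\TT{\mathcal{T}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\ind{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[Optimal sets for non-self-adjoint operators]{Regularity of the optimal sets for the principal eigenvalue of non-self-adjoint operators}
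\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sets that minimize, in a box and under a measure constraint, the principal Dirichlet eigenvalue of $-\Delta+V\cdot\nabla$. Russ, Trey and Velichkov proved that optimal sets exist for every bounded drift $V$, and obtained their regularity when $V$ is a gradient, in which case the operator is self-adjoint in a weighted space. We prove the regularity of the free boundary inside the box for every bounded drift. The optimal sets are open, and their free boundaries are $C^{1,\alpha}$ outside a closed set of dimension at most $d-d^*$, where $d^*$ is the critical dimension of the one-phase problem. The result extends to operators with H\"older continuous leading coefficients and to the simultaneous optimization of the set and the drift. We first control the geometry of the set through the geometric mean $\sqrt{uv}$ of the direct and the adjoint eigenfunctions. We then pass this information to $u$ and $v$ separately, and deduce that $\sqrt{uv}$ almost minimizes the Alt--Caffarelli functional.
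\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $D\subset\R^d$, $d\ge2$, be a bounded connected open set, let $0<m<|D|$, and let $V$ be a bounded measurable vector field. For a quasi-open set $\Omega\subset D$, let $\lambda_1(\Omega,V)$ be the principal (that is, the smallest real) Dirichlet eigenvalue of $-\Delta+V\cdot\nabla$ on $\Omega$. We consider the problem
\begin{equation}\label{e:problem}
\min\big\{\lambda_1(\Omega,V)\ :\ \Omega\subset D\ \text{quasi-open},\ |\Omega|\le m\big\}.
\end{equation}
Formally, an optimal set $\Omega$ and its two positive eigenfunctions $u,v\in H^1_0(\Omega)$ satisfy
\begin{align}
-\Delta u+V\cdot\nabla u=\lambda_1u&\quad\text{in}\quad\Omega,\label{e:u}\\
-\Delta v-\dive(vV)=\lambda_1v&\quad\text{in}\quad\Omega,\label{e:v}\\
\frac{\partial u}{\partial n}\frac{\partial v}{\partial n}=\Lambda&\quad\text{on}\quad\partial\Omega\cap D,\label{e:bc}
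\end{align}
for some constant $\Lambda$. Russ, Trey and Velichkov \cite{rtv} showed that \eqref{e:problem} always has a solution. Their regularity theorem requires $V=\nabla\Phi$ and leaves open the case of a general drift, for which $\lambda_1$ is not the minimum of a Rayleigh quotient. To our knowledge, in this case it was not known whether the optimal sets are open, even for smooth $V$.

\begin{definition}[Critical dimension]\label{d:dstar}
We denote by $d^*$ the smallest dimension in which the functional $\int|\nabla w|^2+|\{w>0\}|$ has a non-negative one-homogeneous global minimizer with a singular free boundary.
\end{definition}

It is known that $5\le d^*\le7$ \cite{js,dj}. The preprint \cite{oai} announces that $d^*=7$; the proofs below do not use the value of $d^*$.

\begin{definition}[Partially regular free boundary]\label{d:regular}
An open set $\Omega\subset D$ has a \emph{partially regular free boundary} if $\partial\Omega\cap D$ is the disjoint union of two sets $\Reg$ and $\Sing$ such that:
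\begin{enumerate}[(i)]
\item near each point of $\Reg$, the set $\Omega$ is the epigraph of a $C^{1,\alpha}$ function, for some $\alpha>0$;
\item $\Sing$ is closed in $D$. It is empty if $d<d^*$, locally finite in $D$ if $d=d^*$, and of Hausdorff dimension at most $d-d^*$ if $d>d^*$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:main}
Let $V\in L^\infty(D;\R^d)$. Every solution of \eqref{e:problem} coincides, up to a set of zero capacity, with a connected open set $\Omega$ of measure $m$, which has finite perimeter and a partially regular free boundary. The regular part is $C^{1,\alpha}$ for every $\alpha<1$, and it is $C^\infty$ if $V\in C^\infty(D;\R^d)$. On it, \eqref{e:bc} holds with a constant $\Lambda>0$.
\end{theorem}

The model problem of \cite{rtv} is the one in which the drift is also an unknown:
\begin{equation}\label{e:joint}
\min\big\{\lambda_1(\Omega,V)\ :\ \Omega\subset D\ \text{quasi-open},\ |\Omega|\le m,\ \|V\|_{L^\infty}\le\tau\big\}.
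\end{equation}
It has a solution by \cite[Theorem 1.1]{rtv}. The optimal drift need not be continuous, nor a gradient, so the following consequence uses Theorem \ref{t:main} in its full generality.

\begin{corollary}\label{c:joint}
If $(\Omega,V)$ solves \eqref{e:joint}, then $\Omega$ has the properties listed in Theorem \ref{t:main}, and the regular part of its free boundary is $C^\infty$.
\end{corollary}

Theorem \ref{t:main} is a particular case of Theorem \ref{t:general}, which covers operators with variable coefficients and is proved in Sections \ref{s:constraint}--\ref{s:regularity}. Before turning to it, we review the earlier work (Section \ref{sub:known}), describe the proof (Section \ref{sub:sketch}), and isolate the main obstruction with an example (Section \ref{sub:strip}).

\subsection{Self-adjoint problems and problems with two state functions}\label{sub:known}
For $V=0$, optimal sets exist by a theorem of Buttazzo and Dal Maso \cite{bdm}, and their regularity was proved by Brian\c con and Lamboley \cite{bl}, building on \cite{ac,aac}. The theory was then extended to functions of several eigenvalues \cite{kl,mazz}, to gradient drifts \cite{rtv} and to symmetric operators in divergence form \cite{trey}. In all these works, a local modification of the eigenfunctions gives a competitor through the Rayleigh quotient.

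For general drifts, Hamel, Nadirashvili and Russ \cite{hnr} solved \eqref{e:joint} in $D=\R^d$ by a rearrangement: the optimal set is a ball and the optimal drift is radial. This argument is not available when the drift is fixed, or when the ball does not fit in $D$.

The product condition \eqref{e:bc} appears in the work of Aguilera, Caffarelli and Spruck \cite{acs} on heat conduction. Maiale, Tortone and Velichkov \cite{mtv} proved that flat solutions of the corresponding system for the Laplacian have $C^{1,\alpha}$ free boundaries. They observed that, although neither $u$ nor $v$ solves a scalar free boundary problem, the means $\sqrt{uv}$ and $\frac12(u+v)$ obey one-phase comparison principles. They used the means to locate $\partial\Omega$, and only afterwards returned to $u$ and $v$, by a boundary Harnack argument. We take this scheme from \cite{mtv}. Their theorem was applied in \cite{bmmtv} to integral shape functionals with a penalized measure, under an assumption on the data which makes $u$ and $v$ comparable.

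\subsection{Plan of the paper and main steps of the proof}\label{sub:sketch}
We use the scheme of \cite{mtv} at all free boundary points, with no flatness assumption. Normalize $\int uv=1$ and write
$$u=\phi\,e^{\psi},\qquad v=\phi\,e^{-\psi},\qquad\text{so that}\qquad\phi=\sqrt{uv}.$$
The core of the paper is the following statement (Theorem \ref{t:almost} is the general version).

\begin{theorem}[Almost-minimality of the geometric mean]\label{t:almost-intro}
Let $\Omega$ be as in Theorem \ref{t:main}. There are $\Lambda,\alpha'>0$ such that, locally uniformly in $x_0\in\partial\Omega\cap D$ and for small $r$,
$$\int|\nabla\phi|^2+\Lambda|\{\phi>0\}|\le\int|\nabla\varphi|^2+\Lambda|\{\varphi>0\}|+Cr^{d+\alpha'}$$
for every $\varphi\ge0$ with $\varphi-\phi\in H^1_0(B_r(x_0))$.
\end{theorem}

In Section \ref{s:formula} we show that $\phi$, together with a divergence-free flux, minimizes an energy whose minimum is $\lambda_1$. This is a version, for quasi-open sets, of the formulas of Donsker--Varadhan \cite{dv} and Holland \cite{holland}. If $\phi$ is increased and the flux is kept fixed, then the cost of the flux can only decrease. This is the variational counterpart of the superharmonicity of $\sqrt{uv}$ used in \cite{mtv}, and it makes all outward perturbations of $\phi$ available. With them we remove the measure constraint (Section \ref{s:constraint}) and prove that $\Omega$ is open.

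Inward perturbations interrupt the flux. In Section \ref{s:growth} we bound their cost in terms of $\phi$ and the flux alone, and obtain that $\phi$ is comparable to the distance from $\partial\Omega$, together with density estimates.

In Section \ref{s:harnack} we return to $u$ and $v$. We apply the Alt--Caffarelli--Friedman formula to the differences $tu-t^{-1}v$, and optimize in $t$ to find that $\psi$ is H\"older continuous at the free boundary. The flux is then negligible at small scales, which gives Theorem \ref{t:almost-intro} (Section \ref{s:almost}). In Section \ref{s:regularity} we conclude by the known theory of almost-minimizers.

\subsection{On the comparability of the two eigenfunctions}\label{sub:strip}
On the strip $\{0<x_d<\pi\eps\}$, the functions
$$u=\eps\,e^{x_1/\eps}\sin(x_d/\eps)\qquad\text{and}\qquad v=\eps\,e^{-x_1/\eps}\sin(x_d/\eps)$$
are positive and harmonic, and on the boundary they vanish and satisfy \eqref{e:bc} with $\Lambda=1$. Yet $\sqrt{uv}\le\eps$, and $\log(u/v)$ has oscillation of order $1/\eps$ in the unit ball. Thus the system alone gives neither a density estimate nor a bound on $u/v$. The difficulty is specific to non-gradient drifts: for $V=\nabla\Phi$ one can take $v=e^{-\Phi}u$, while a circulating drift may push a flux through a thin channel of $\Omega$. Such channels have to be excluded by minimality, and this is the purpose of Lemma \ref{l:cut}.

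\section{On the variational formulation of the principal eigenvalue}\label{s:formula}
From now on we consider the operator
\begin{equation}\label{e:L}
Lw=-\dive(A\nabla w)+V\cdot\nabla w+Pw,
\end{equation}
where $V$ and $P$ are bounded on $\R^d$, and $A$ is symmetric, bounded, uniformly elliptic and of class $C^{0,\beta}(\R^d)$, with $\beta\in(0,1)$. We set
$$\la\xi,\eta\ra:=A\xi\cdot\eta,\qquad|\xi|_A^2:=\la\xi,\xi\ra,\qquad b:=\tfrac12A^{-1}V,$$
so that the bilinear form of $L$ is
$$a(w,\zeta)=\int\la\nabla w,\nabla\zeta\ra+2\zeta\la b,\nabla w\ra+Pw\zeta .$$
The adjoint $L^*$ has the form $a(\zeta,w)$. Sobolev functions are identified with their quasi-continuous representatives. For a quasi-open set $U\subset D$, the space $H^1_0(U)$ consists of the functions in $H^1(\R^d)$ that vanish quasi-everywhere (q.e.) outside $U$, and equations in $U$ are tested against $H^1_0(U)$. We use the De Giorgi--Nash--Moser and Schauder estimates of \cite[Chapter 8]{gt} freely.

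\subsection{The principal eigenvalue of a quasi-open set}
Fix $k_0$ such that $L+k_0$ is coercive on $H^1(\R^d)$. Its Dirichlet resolvent $R_U$ is a compact, positivity preserving operator on $L^2(D)$. If $\varrho$ is its spectral radius, we set $\lambda_1(U):=\varrho^{-1}-k_0\in(-k_0,+\infty]$. The following facts are standard.
\begin{enumerate}[(P1)]
\item If $\lambda_1(U)<\infty$, then it is the smallest real eigenvalue of $L$ and of $L^*$ in $U$, and both operators have a non-negative eigenfunction for it (Krein--Rutman).
\item If $\mu<\lambda_1(U)$ and $0\le f\in L^2$, then $Lw-\mu w=f$ has a non-negative solution in $H^1_0(U)$ (Neumann series, or coercivity if $\mu\le-k_0$).
\item If $0\le w\in H^1_0(U)$, $w\not\equiv0$ and $Lw\le\mu w$ in $U$, then $\lambda_1(U)\le\mu$ (iterate the inequality $w\le(\mu+k_0)R_Uw$).
\item If $w\in H^1(\R^d)$, $w_+\in H^1_0(U)$ and $Lw\le f$ in $U$, then $Lw_+\le f\ind_{\{w>0\}}$ in $\R^d$ (test with $\zeta\min\{w_+/\eps,1\}$). The same holds for $L^*$.
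\end{enumerate}
By (P4), the eigenfunctions are bounded. By (P3) and (P4), $\lambda_1$ is non-increasing under inclusion.

\subsection{The geometric mean as a minimizer}
\begin{definition}[Admissible pairs]
A pair $(\varphi,X)$ is \emph{admissible} if $0\le\varphi\in H^1_0(D)\cap L^\infty$, $\varphi\not\equiv0$, $X\in L^2(\R^d;\R^d)$ and $\dive(\varphi AX)=0$ in $\R^d$. For any pair, admissible or not, we set
$$\GG(\varphi):=\int|\nabla\varphi+\varphi b|_A^2+P\varphi^2,\qquad\TT(\varphi,X):=\int|X|_A^2-2\varphi\la b,X\ra.$$
\end{definition}

\begin{lemma}\label{l:picone}
Let $0\le\varphi\in H^1_0(U)\cap L^\infty$.
\begin{enumerate}[\rm(a)]
\item If $0\le w\in H^1_0(U)$ solves $Lw-\mu w=f\ge0$ or $L^*w-\mu w=f\ge0$ in $U$, then
$$\int_{\{w>0\}}\varphi^2\Big(\frac{|\nabla w|^2}{w^2}+\frac fw\Big)\le C(1+|\mu|)\|\varphi\|_{H^1}^2.$$
\item If $0\le w\in H^1_0(U)$ solves $Lw-\mu w=1$ in $U$, then for every $X\in L^2$
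$$\mu\int\varphi^2\le\GG(\varphi)+\TT(\varphi,X)+2\liminf_{\eps\to0}\int\varphi\Big\la X,\nabla\log\frac{w+\eps}{\varphi+\eps}\Big\ra.$$
\item If $(\varphi,X)$ is admissible, then $\lambda_1(U)\int\varphi^2\le\GG(\varphi)+\TT(\varphi,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $E:=\nabla\varphi+\varphi b$ and $Y_\eps:=\varphi\nabla\log(w+\eps)$. Testing $Lw-\mu w=f$ with $\varphi^2/(w+\eps)$ gives
$$\int\frac{f\varphi^2}{w+\eps}=\int2\la Y_\eps,E\ra-|Y_\eps|_A^2+(P-\mu)\frac{w\varphi^2}{w+\eps}.$$
Completing the square, for any $X\in L^2$ we get
\begin{multline}\label{e:picone}
\int\frac{f\varphi^2}{w+\eps}+\int|E-X-Y_\eps|_A^2\\
=\int\Big(|E|_A^2+(P-\mu)\frac{w\varphi^2}{w+\eps}\Big)+\TT(\varphi,X)+2\int\la X,Y_\eps-\nabla\varphi\ra.
\end{multline}
The choice $X=0$ gives (a) for $L$. For $L^*$ the same test function produces the gradient terms $2\la Y_\eps,\nabla\varphi\ra-|Y_\eps|_A^2+\frac{2w\varphi}{w+\eps}\la b,2\nabla\varphi-Y_\eps\ra$, and (a) follows from Young's inequality.

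If $f=1$, then \eqref{e:picone} with $X=0$ also shows that $w>0$ a.e.\ on $\{\varphi>0\}$. Since $\varphi\nabla\log(\varphi+\eps)\to\nabla\varphi$ in $L^2$, we obtain (b) by letting $\eps\to0$ in \eqref{e:picone}. The logarithm in (b) belongs to $H^1(\R^d)$, so the last integral vanishes for an admissible pair. By (P2), any $\mu<\lambda_1(U)$ can be used, and (c) follows.
\end{proof}

\begin{lemma}\label{l:mean}
Let $\lambda_1(U)<\infty$. There are bounded non-negative $u,v\in H^1_0(U)$ such that $\int uv=1$, the sets $\{u>0\}$ and $\{v>0\}$ agree q.e., and $Lu=\lambda_1(U)u$, $L^*v=\lambda_1(U)v$ in this set. Define there
$$\phi:=\sqrt{uv},\qquad\psi:=\frac12\log\frac uv,\qquad\nabla\psi:=\frac12\Big(\frac{\nabla u}u-\frac{\nabla v}v\Big),\qquad W:=\phi\,(b-\nabla\psi),$$
and extend $\phi$ and $W$ by zero. Then $(\phi,W)$ is admissible, $v|\nabla\phi|/\phi\in L^2(\{\phi>0\})$, and
\begin{equation}\label{e:equality}
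\lambda_1(U)=\GG(\phi)+\TT(\phi,W).
\end{equation}
\end{lemma}
\begin{proof}
Let $u\ge0$ be a principal eigenfunction of $L$ in $U$. By (P3) and monotonicity, $\lambda_1(\{u>0\})=\lambda_1(U)$. Let $v\ge0$ be a principal eigenfunction of $L^*$ in $\{u>0\}$. By Lemma \ref{l:picone}(a),
\begin{equation}\label{e:log}
\frac uv|\nabla v|+\frac vu|\nabla u|\in L^2(\{v>0\}).
\end{equation}
Hence $uv/(v+\eps)\to u\ind_{\{v>0\}}$ in $H^1$ and q.e. The limit solves the equation of $u$ in $\{v>0\}$. We replace $u$ by it and normalize.

The gradients of $\sqrt{uv+\eps^2}-\eps$ are dominated by $\sqrt{v/u}\,|\nabla u|+\sqrt{u/v}\,|\nabla v|$, which is square integrable on $\{v>0\}$ by \eqref{e:log}. Thus $\phi\in H^1_0(U)$ and $W\in L^2$. Moreover, $2v|\nabla\phi|/\phi\le\frac vu|\nabla u|+|\nabla v|\in L^2$. We have
\begin{equation}\label{e:flux}
2\phi W=u\nabla v-v\nabla u+2uv\,b,
\end{equation}
so $2\int\phi\la W,\nabla\zeta\ra=a(u\zeta,v)-a(u,v\zeta)=0$ for all $\zeta\in C^\infty_c(\R^d)$, and the pair is admissible.

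Finally, we use \eqref{e:picone} with $w=u$, $f=0$, $\mu=\lambda_1(U)$, $\varphi=\phi$ and $X=W$. The fields $Y_\eps$ converge in $L^2$ to $\phi\nabla u/u=\nabla\phi+\phi\nabla\psi=E-W$, so the left-hand side tends to zero. So does the last integral, by admissibility. This gives \eqref{e:equality}.
\end{proof}

\section{Statement of the main theorem}\label{s:main}
For the operator \eqref{e:L}, problem \eqref{e:problem} becomes
\begin{equation}\label{e:general}
\min\big\{\lambda_1(U)\ :\ U\subset D\ \text{quasi-open},\ |U|\le m\big\}.
\end{equation}

\begin{theorem}\label{t:general}
Let $D\subset\R^d$ be a bounded connected open set, let $0<m<|D|$ and let $L$ be as in \eqref{e:L}. Then \eqref{e:general} has a solution, and every solution coincides q.e.\ with a connected open set $\Omega$ of measure $m$ and finite perimeter. Let $u$ and $v$ be positive principal eigenfunctions of $L$ and $L^*$ in $\Omega$, with $\int uv=1$. Then:
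\begin{enumerate}[\rm(i)]
\item $u$ is locally Lipschitz in $D$, and $u/v$ extends to a positive continuous function on $\overline\Omega\cap D$;
\item $\Omega$ has a partially regular free boundary, and $A\nabla u\cdot\nabla v=\Lambda$ on $\Reg$, for a constant $\Lambda>0$;
\item $\Reg$ is $C^{1,\alpha}$ for every $\alpha<1$ if $A$ is Lipschitz, and it is $C^\infty$ if $A,V,P\in C^\infty(D)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every uniformly elliptic operator $-a_{ij}\partial_{ij}+b_i\partial_i+c$ with Lipschitz $a_{ij}$ and bounded $b_i$ and $c$ can be written in the form \eqref{e:L}.
\end{remark}

\begin{remark}
No regularity of $\partial D$ is assumed, and we make no claim about the shape of $\Omega$ at the points of $\partial\Omega\cap\partial D$. For gradient drifts and smooth boxes, these points are studied in \cite{rtv}.
\end{remark}

\begin{remark}[Existence]\label{r:existence}
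The infimum $\lambda$ in \eqref{e:general} is finite by Lemma \ref{l:picone}(c). Along a minimizing sequence, the normalized non-negative eigenfunctions have a weak limit point $w\not\equiv0$ in $H^1_0(D)$. By Fatou's lemma $|\{w>0\}|\le m$, and by (P4) $Lw\le\lambda w$ in $\R^d$. Thus $\{w>0\}$ is optimal, by (P3).
\end{remark}

In the rest of the paper we subtract a constant from $P$, so that \emph{the minimum in \eqref{e:general} is zero}.

\section{Outward perturbations and the measure constraint}\label{s:constraint}
In this section the constants depend only on $L$, $D$ and $m$. The first lemma is a variant of the harmonic replacement of \cite{ac}. For a function $\varphi\ge0$, we write
$$M(y,r):=\fint_{B_{r/2}(y)}\varphi\qquad\text{and}\qquad Z(y,r):=|B_r(y)\cap\{\varphi=0\}|.$$

\begin{lemma}[Lifting]\label{l:lift}
There are $r_0\in(0,1)$ and $c>0$ with the following property. If $(\varphi,X)$ is admissible and $B=B_r(y)\subset D$ with $r\le r_0$, then there is $0\le z\in H^1_0(B)$ such that $\varphi+z\le4\|\varphi\|_{L^\infty}$ and
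\begin{gather}
\varphi+z\ge c\,M(y,r)\big(1-|x-y|/r\big)\quad\text{in }B,\label{e:lift1}\\
\GG(\varphi)-\GG(\varphi+z)\ge c\int|\nabla z|^2,\qquad\int|\nabla z|^2\ge c\,\frac{M(y,r)^2}{r^2}\,Z(y,r),\label{e:lift2}\\
\lambda_1(\{\varphi+z>0\})\int(\varphi+z)^2\le\GG(\varphi)+\TT(\varphi,X)-c\int|\nabla z|^2.\label{e:lift3}
\end{gather}
\end{lemma}
\begin{proof}
Let $\GG(\cdot,\cdot)$ be the symmetric bilinear form of $\GG$. For small $r_0$, it is coercive on $H^1_0(B_{2r}(y))$. Let $z$ minimize $\GG(\varphi+z)$ among the non-negative functions in $H^1_0(B)$, and set $\tilde\varphi=\varphi+z$. Then $\GG(\tilde\varphi,\zeta)\ge0$ for $0\le\zeta\in H^1_0(B)$, and $\GG(\tilde\varphi,z)=0$. Hence $\GG(\varphi)-\GG(\tilde\varphi)=\GG(z)$, which gives the first inequality in \eqref{e:lift2}.

Let $\omega\in1+H^1_0(B_{2r}(y))$ satisfy $\GG(\omega,\zeta)=0$ for all $\zeta\in H^1_0(B_{2r}(y))$. At unit scale the lower order coefficients of this equation are $O(r)$. So $\frac12\le\omega\le2$ for small $r_0$, and the rescaled $\omega$ is uniformly H\"older continuous in $B$. The function $\zeta=(\tilde\varphi-2\|\varphi\|_{L^\infty}\omega)_+$ satisfies $0\le\zeta\le z$. Thus $\GG(\zeta)=\GG(\tilde\varphi,\zeta)\le0$, so $\zeta=0$ and $\tilde\varphi\le4\|\varphi\|_{L^\infty}$.

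For $0\le\zeta\in C^\infty_c(B)$ we have
$$\int\omega^2\la\nabla(\tilde\varphi/\omega),\nabla\zeta\ra=\GG(\tilde\varphi,\omega\zeta)-\GG(\omega,\tilde\varphi\zeta)\ge0.$$
Therefore $\tilde\varphi/\omega$ is a non-negative supersolution for $-\dive(\omega^2A\nabla\,\cdot\,)$, an operator with H\"older coefficients. The weak Harnack inequality gives $\tilde\varphi\ge cM(y,r)$ in $B_{r/2}(y)$, and Hopf's lemma for such operators \cite{an} gives \eqref{e:lift1}. Since $z=\tilde\varphi$ on $\{\varphi=0\}$, the second inequality in \eqref{e:lift2} follows from \eqref{e:lift1} and Hardy's inequality $\int_Bz^2(r-|x-y|)^{-2}\le4\int_B|\nabla z|^2$.

Finally, let $\tilde X=\varphi X/\tilde\varphi$ on $\{\tilde\varphi>0\}$ and $\tilde X=0$ elsewhere. Then $\tilde\varphi\tilde X=\varphi X$ and $|\tilde X|_A\le|X|_A$. So $(\tilde\varphi,\tilde X)$ is admissible and $\TT(\tilde\varphi,\tilde X)\le\TT(\varphi,X)$. Lemma \ref{l:picone}(c) gives \eqref{e:lift3}.
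\end{proof}

We next replace the measure constraint by a two-sided penalization. We avoid inner variations at this stage, because $V$ is only measurable.

\begin{lemma}\label{l:below}
If $U\subset D$ is quasi-open and $|U|\le m$, then $\lambda_1(U)\ge c\,(m-|U|)$.
\end{lemma}
\begin{proof}
Let $\sigma=m-|U|>0$ and $\lambda_1(U)=\eta\sigma$, with $0\le\eta\le1$. We show that $\eta$ cannot be too small. Let $(\phi,W)$ be given by Lemma \ref{l:mean}, and let $M$ and $Z$ refer to $\phi$.

Since $\TT(\phi,W)\ge-\int|b|_A^2\phi^2$, identity \eqref{e:equality} gives $\|\phi\|_{H^1}\le C$. As $\|\phi\|_{L^2}=1$, the Sobolev inequality yields $|\{\phi\ge2\ell_0\}|\ge3\ell_0$ for a constant $\ell_0>0$. Fix a connected open set $D'\Subset D$ with $|D'|>m$ and $|D\setminus D'|<\ell_0$. By the maximal inequality, there is a Lebesgue point $y_0\in D'$ of $\phi$ at which $\phi\ge2\ell_0$ and the maximal function of $|\nabla\phi|$ is at most $C$. Then $|M(y_0,s)-\phi(y_0)|\le Cs$ by the Poincar\'e inequality. So we can fix $r\le\min\{r_0,\frac12\dist(D',\partial D)\}$, independent of $U$, such that $M(y_0,s)\ge\ell_0$ for all $s\le r$.

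Suppose that $B_s(y)\subset D$, $s\le r$ and $Z(y,s)\le\sigma$. Then the lifting in $B_s(y)$ satisfies $|\{\phi+z>0\}|\le m$. So the left-hand side of \eqref{e:lift3} is non-negative, and $\int|\nabla z|^2\le C\eta\sigma$. From \eqref{e:lift2} we get
\begin{equation}\label{e:chain1}
M(y,s)^2\,Z(y,s)\le C\eta\sigma.
\end{equation}
When $s=r$, from \eqref{e:lift1} and the Poincar\'e inequality for $z$ we also get
\begin{equation}\label{e:chain2}
M(y',r)\ge2c_1M(y,r)-C\sqrt\eta\qquad\text{for }|y'-y|\le r/4,
\end{equation}
with a constant $c_1\in(0,1)$.

There is $N=N(D',r)$ such that any two points of $D'$ are joined by at most $N$ segments of length at most $r/4$ with endpoints in $D'$. Set $\ell_j=c_1^j\ell_0$. Suppose that $\eta$ is so small that $C\eta<\ell_N^2$ in \eqref{e:chain1} and $C\sqrt\eta\le\ell_N$ in \eqref{e:chain2}. By \eqref{e:chain1}, $Z(y,s)\ne\sigma$ whenever $M(y,s)\ge\ell_N$. Since $Z$ is continuous, letting $s$ grow from $0$ to $r$ we find $Z(y_0,r)<\sigma$. Next, suppose that $Z(y,r)<\sigma$ and $M(y,r)\ge\ell_j$ at the first endpoint of a segment, with $j<N$. By \eqref{e:chain2}, $M(\cdot,r)\ge\ell_{j+1}$ on the whole segment, and so $Z(\cdot,r)<\sigma$ there, again by continuity.

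By induction, $Z(y,r)<\sigma$ and $M(y,r)\ge\ell_N$ for all $y\in D'$. Hence $Z(y,r)\le C\eta$ by \eqref{e:chain1}. Covering $D'$ with finitely many balls, we conclude that $|D'|-m\le|D'\cap\{\phi=0\}|\le C\eta$.
\end{proof}

\begin{lemma}\label{l:abp}
Let $|U|\le m$, $s\in[0,1]$ and $\eps>0$. If $0\le w\in H^1_0(U)$ and $Lw+sw\le\eps$ in $U$, then
$$\min\{1,\lambda_1(U)+s\}\,\|w\|_{L^\infty}\le C\eps.$$
\end{lemma}
\begin{proof}
By (P4), $\|w\|_{L^\infty}\le C(\|w\|_{L^2}+\eps)$, so it suffices to estimate the $L^2$ norm. If the estimate fails, there are $U_n,s_n,\eps_n,w_n$ as in the statement with $\|w_n\|_{L^2}=1$ and $\eps_n/\min\{1,\lambda_1(U_n)+s_n\}\to0$. The functions $w_n$ are bounded in $H^1$, so $\lambda_1(U_n)\le\GG(w_n)\le C$. Let $v_n\ge0$ be a principal eigenfunction of $L^*$ in $U_n$ with $\|v_n\|_{L^2}=1$. Then $v_n$ is bounded in $H^1$, and
$$(\lambda_1(U_n)+s_n)\int w_nv_n\le\eps_n\int v_n.$$
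Thus $\int w_nv_n\to0$. Along a subsequence, $w_n$ and $v_n$ converge weakly in $H^1$, strongly in $L^2$ and a.e.\ to non-zero functions $w_\infty,v_\infty\ge0$ with $w_\infty v_\infty=0$. By Fatou's lemma, $|\{w_\infty>0\}|+|\{v_\infty>0\}|\le m$, so $|\{w_\infty>0\}|<m$. On the other hand, $Lw_\infty\le0$ in $\R^d$ by (P4), so $\lambda_1(\{w_\infty>0\})\le0$ by (P3). This contradicts Lemma \ref{l:below}.
\end{proof}

\begin{lemma}\label{l:above}
If $U\subset D$ is quasi-open and $|U|\ge m$, then $\lambda_1(U)\ge-C\,(|U|-m)$. Moreover, every solution of \eqref{e:general} has measure $m$ and finite perimeter.
\end{lemma}
\begin{proof}
For both claims we may assume that $-k_0<\lambda_1(U)\le0$. Let $w\ge0$ be a principal eigenfunction with $\|w\|_{L^2}=1$, so that $\|w\|_{H^1}+\|w\|_{L^\infty}\le C$. For $t$ below a fixed threshold, the set $U_t=\{w>t\}$ and the function $w_t=(w-t)_+$ satisfy $|U_t|\ge c$ and $\|w_t\|_{L^\infty}\ge c$. Testing the equation with $\min\{w,t\}$ gives $\int_{\{w<t\}}|\nabla w|^2\le Ct$. By the Sobolev inequality in $W^{1,1}$ and Cauchy--Schwarz,
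\begin{equation}\label{e:layer}
ct\le\int_{\{w<t\}}|\nabla w|\le C\sqrt t\,|\{0<w<t\}|^{1/2}.
\end{equation}
Moreover, $Lw_t+sw_t\le Ct$ in $U_t$, where $s=\min\{1,-\lambda_1(U)\}$. By Lemma \ref{l:abp},
\begin{equation}\label{e:trunc}
\min\{1,\lambda_1(U_t)+s\}\le Ct\qquad\text{whenever }|U_t|\le m.
\end{equation}

Since $\lambda_1>-k_0$, it is enough to prove the first claim when $\sigma=|U|-m>0$ is small. By \eqref{e:layer}, $|U_t|\le|U|-ct\le m$ for $t=\sigma/c$. Then $\lambda_1(U_t)\ge0$, and \eqref{e:trunc} gives $s\le C\sigma$, as required.

If $U$ is optimal, then $|U|=|\{w>0\}|=m$ by (P3) and Lemma \ref{l:below}. We now argue as in \cite{bucur}. By \eqref{e:trunc} and Lemma \ref{l:below}, $|\{0<w\le t\}|\le Ct$ for small $t$. By \eqref{e:layer} and the coarea formula, the perimeters of $U_{t_n}$ are bounded along a sequence $t_n\to0$. We conclude by lower semicontinuity.
\end{proof}

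\section{Growth and density estimates}\label{s:growth}
We fix a solution $\Omega^*$ of \eqref{e:general} and the corresponding $u,v,\phi,\psi,W$ from Lemma \ref{l:mean}. From now on $K$ denotes an arbitrary compact subset of $D$. The constants, and the meaning of ``small $r$'', may also depend on $u$, $v$ and $K$. Since $K$ is arbitrary, an estimate proved on $K$ can be used on a neighborhood of $K$.

\begin{lemma}\label{l:open}
The function $\phi$ is continuous in $D$, and $\Omega:=\{\phi>0\}$ is a connected open set of measure $m$. Setting $\delta(x):=\dist(x,\R^d\setminus\Omega)$, we have
\begin{equation}\label{e:upper}
\phi(x)\le C\delta(x)\qquad\text{and}\qquad\fint_{B_{\delta(x)/2}(x)}|\nabla\phi|^2+|W|^2\le C\qquad\text{for }x\in\Omega\cap K.
\end{equation}
\end{lemma}
\begin{proof}
Let $z$ be the lifting of $\phi$ in $B_r(y)\subset D$, with $r\le r_0$. Since $|\{\phi+z>0\}|\le m+Z(y,r)$, from \eqref{e:lift3}, \eqref{e:equality} and Lemma \ref{l:above} we get
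\begin{equation}\label{e:outward}
\int|\nabla z|^2\le C\,Z(y,r).
\end{equation}
Comparing with \eqref{e:lift2}, we find $C_1$ such that $M(y,r)>C_1r$ forces $Z(y,r)=0$. In that case $z=0$, and \eqref{e:lift1} bounds $\phi$ from below on the compact subsets of $B_r(y)$.

Let $\Omega$ be the open set of the points of $D$ near which $\phi$ has a positive essential infimum. By the above, $\Omega$ contains every Lebesgue point in $D$ at which $\phi$ is positive. So $\phi=0$ a.e.\ outside $\Omega$. Also $\Omega\subset\{\phi>0\}$ q.e., so $u$ and $v$ are positive continuous solutions of $Lu=0$ and $L^*v=0$ in $\Omega$. Both satisfy the interior Harnack inequality, and hence so does $\phi$.

Let $x\in\Omega\cap K$ with $\delta(x)$ small. The ball $B_{2\delta(x)}(x)$ lies in $D$ but not in $\Omega$, so $M(x,2\delta(x))\le2C_1\delta(x)$. The Harnack inequality gives $\phi(x)\le C\delta(x)$; for the remaining $x$ this holds because $\phi$ is bounded. Thus $\phi$ has a continuous representative in $D$, whose positivity set is $\Omega$. In particular, $u,v\in H^1_0(\Omega)$. By Lemma \ref{l:picone}(a) with a cut-off function, the mean of $|\nabla\log u|^2+|\nabla\log v|^2$ on $B_{\delta(x)/2}(x)$ is at most $C\delta(x)^{-2}$. This gives the second bound in \eqref{e:upper}.

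If $\Omega'$ is a component of $\Omega$, then $u\ind_{\Omega'}\in H^1_0(\Omega')$, so $\lambda_1(\Omega')\le0$. By Lemma \ref{l:below}, $|\Omega'|=m$, and therefore $\Omega'=\Omega$.
\end{proof}

Covering with the balls $B_{\delta(x)/2}(x)$ and using Besicovitch's theorem, we deduce that
\begin{equation}\label{e:energy}
\int_{B_r(x_0)}|\nabla\phi|^2+|W|^2\le C\,|\Omega\cap B_{2r}(x_0)|\qquad\text{for }x_0\in\partial\Omega\cap K\text{ and small }r.
\end{equation}

The next lemma deals with inward perturbations. Its point is that the ratio $u/v$ does not appear in the estimate. We fix a ball $B^*$ whose concentric double $2B^*$ is compactly contained in $\Omega$.

\begin{lemma}[Cutting]\label{l:cut}
Let $\chi\in C^\infty_c(D\setminus\overline{2B^*})$, with $0\le\chi\le1$ and $\chi=1$ on a ball $B$. Then
$$|\Omega\cap B|\le C\int\phi^2|\nabla\chi|^2+\phi\,|W|\,|\nabla\chi|,$$
where $C$ does not depend on $B$ and $\chi$.
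\end{lemma}
\begin{proof}
\noindent{\it Step 1. A subsolution in $U:=\Omega\setminus\overline B$.} Let $L'=L+\ind_{B^*}$. Let $\lambda'$ be its principal eigenvalue in $\Omega$, with eigenfunction $w$, which is positive since $\Omega$ is connected. Testing with $v$ gives $\lambda'\int wv=\int_{B^*}wv>0$. So the principal eigenvalue of $L'$ is positive in $\Omega$, and hence in $U$. By (P2), there is $0\le u'\in H^1_0(U)$ with
$$L'u'=\ind_{B^*}u=L'u\quad\text{in }U.$$
By (P4) and (P3), applied to $L'$ and $(u'-u)_+$, we have $u'\le u$. Set
$$g:=u-u',\qquad h:=g/u\in[0,1],\qquad I:=\int_{B^*}gv.$$
Since $g\ge0$ solves $L'g=0$ in $U\supset2B^*$, the Harnack inequality gives $h\le C_2I$ in $B^*$. If $C_2I\le\frac12$, then $u'\not\equiv0$ and $Lu'=\ind_{B^*}g\le2C_2I\,u'$ in $U$. So $\lambda_1(U)\le2C_2I$, and Lemma \ref{l:below} gives
\begin{equation}\label{e:cut1}
|\Omega\cap B|\le CI.
\end{equation}
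If $C_2I>\frac12$, then \eqref{e:cut1} holds because $|\Omega|=m$.
\smallskip

\noindent{\it Step 2. Estimate of $I$.} We test $L'g=0$ with $(1-\chi^2)v\in H^1_0(U)$. Since $a(g,v)=0$, we obtain
$$I=a(g,\chi^2v).$$
Let $\Theta:\R\to[0,1]$ be smooth, with $\Theta=0$ on $(-\infty,1]$ and $\Theta=1$ on $[2,\infty)$. The function $\eta=\chi\,\Theta(\phi/\eps)$ has compact support in $\Omega$, and $|\nabla\Theta(\phi/\eps)|\le C\ind_{\{0<\phi<2\eps\}}|\nabla\phi|/\phi$. By Lemma \ref{l:mean}, as $\eps\to0$,
\begin{equation}\label{e:cut2}
\eta^2v\to\chi^2v\ \text{ in }H^1\qquad\text{and}\qquad\phi\nabla\eta\to\phi\nabla\chi\ \text{ in }L^2.
\end{equation}
The function $\eta^2(1-h)v=\eta^2u'v/u$ belongs to $H^1_0(U)$ and vanishes on $B^*$, so $a(g,\eta^2(1-h)v)=0$. Let $\zeta=\eta^2(2-h)$. Using $a(u,h\zeta v)=0$ and \eqref{e:flux}, we get
$$a(g,\eta^2v)=a(hu,\zeta v)-a(u,h\zeta v)=\int\phi^2\la\nabla h,\nabla\zeta\ra+2\int\zeta\phi\la W,\nabla h\ra.$$
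In the first integral,
$$\la\nabla h,\nabla\zeta\ra=-\eta^2|\nabla h|_A^2+2\eta(2-h)\la\nabla h,\nabla\eta\ra\le4|\nabla\eta|_A^2.$$
In the second one, $\zeta\nabla h=\eta^2\nabla(2h-h^2/2)$. Since $\dive(\phi AW)=0$,
$$2\int\zeta\phi\la W,\nabla h\ra=-4\int\Big(2h-\frac{h^2}2\Big)\eta\,\phi\la W,\nabla\eta\ra\le6\int\phi\,|W|_A|\nabla\eta|_A.$$
We let $\eps\to0$ and conclude by \eqref{e:cut2} and \eqref{e:cut1}.
\end{proof}

\begin{proposition}\label{p:density}
We have $c\,\delta\le\phi\le C\delta$ on $K$. Moreover, for $x_0\in\partial\Omega\cap K$ and small $r$,
\begin{equation}\label{e:density}
\sup_{B_r(x_0)}\delta\ge cr\qquad\text{and}\qquad|B_r(x_0)\setminus\Omega|\ge cr^d.
\end{equation}
Finally, $\Omega^*=\Omega$ up to a set of zero capacity.
\end{proposition}
\begin{proof}
\noindent{\it Step 1. Lower bound on $\phi$.} It suffices to consider $x\in\Omega\cap K$ with $\delta=\delta(x)$ small. We apply Lemma \ref{l:cut} with $B=B_{\delta/4}(x)$ and $\chi$ supported in $B_{\delta/2}(x)$. By \eqref{e:upper} and the Harnack inequality, $\delta^d\le C\delta^{d-1}\phi(x)$.
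\smallskip

\noindent{\it Step 2. Interior balls.} Set $\vartheta(r)=r^{-d}|\Omega\cap B_r(x_0)|$ and $S=\sup_{B_{2r}(x_0)}\delta\le2r$. We apply Lemma \ref{l:cut} with $B=B_r(x_0)$ and $\chi$ supported in $B_{2r}(x_0)$. By \eqref{e:upper}, \eqref{e:energy} and Cauchy--Schwarz,
\begin{equation}\label{e:theta}
\vartheta(r)\le C\,\frac Sr\,\vartheta(4r).
\end{equation}
Since $B_{\delta(x)}(x)\subset\Omega\cap B_{4r}(x_0)$ for $x\in B_{2r}(x_0)$, we have $S\le Cr\,\vartheta(4r)^{1/d}$. Thus $\vartheta(r)\le C\vartheta(4r)^{1+1/d}$. So there is $\vartheta_0>0$ such that, if $\vartheta(r)\le\vartheta_0$ for one small $r$, then $\vartheta(4^{-j}r)\to0$. This cannot happen if $x_0$ lies on the boundary of a ball contained in $\Omega$. Such points are dense in $\partial\Omega\cap D$, so by continuity $\vartheta(r)\ge\vartheta_0$ for every $x_0\in\partial\Omega\cap K$. Now \eqref{e:theta} gives $S\ge cr$.
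\smallskip

\noindent{\it Step 3. Exterior density.} Let $z$ be the lifting of $\phi$ in $B_r(x_0)$. By Steps 1 and 2, $M(x_0,r)\ge cr$, so $\phi+z\ge cr$ in $B_{r/2}(x_0)$. Since $\phi(x)\le C|x-x_0|$, we get $z\ge cr$ on a ball of radius comparable to $r$. By the Poincar\'e inequality and \eqref{e:outward},
\begin{equation}\label{e:gain}
cr^d\le\int|\nabla z|^2\le C\,|B_r(x_0)\setminus\Omega|.
\end{equation}

\noindent{\it Step 4. Identification of $\Omega^*$.} We have $\Omega\subset\Omega^*$ q.e., and $|\Omega^*\setminus\Omega|=0$. Write $\Omega^*=\{\zeta>0\}$ with $\zeta\in H^1_0(\Omega^*)$. Then $\zeta=0$ a.e.\ on $D\setminus\Omega$, and this set has positive lower density at each of its points. Since quasi-every point is a Lebesgue point of $\zeta$, we get $\zeta=0$ q.e.\ on $D\setminus\Omega$.
\end{proof}

\section{A boundary Harnack inequality}\label{s:harnack}
We now pass from the geometric mean to the two eigenfunctions.

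\begin{proposition}\label{p:ratio}
The function $\psi$ extends continuously to $\overline\Omega\cap D$. There is $\alpha\in(0,\beta]$ such that, for $x_0\in\partial\Omega\cap K$ and small $r$,
\begin{equation}\label{e:ratio}
\sup_{\Omega\cap B_r(x_0)}|\psi-\psi(x_0)|\le Cr^\alpha\qquad\text{and}\qquad\int_{\Omega\cap B_r(x_0)}\phi^2|\nabla\psi|^2+|W|^2\le Cr^{d+2\alpha}.
\end{equation}
Moreover, $c\,\delta\le u\le C\delta$ on $K$, and $u$ is locally Lipschitz in $D$.
\end{proposition}

The proof rests on the improvement of the Alt--Caffarelli--Friedman formula in the presence of a large zero set. This improvement goes back to \cite{acs}. There, and in \cite{mtv2}, it serves to construct Harnack chains; here it controls the ratio directly.

\begin{lemma}\label{l:acf}
Let $f\in C(B_1)\cap H^1(B_1)$ be bounded, with $f_+$ and $f_-$ subharmonic. Suppose that $|\{f=0\}\cap B_s|\ge c_0|B_s|$ for all $s\le1$. There are $C,\gamma>0$, depending on $d$ and $c_0$, such that
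$$\sup_{B_\theta}f_+\,\sup_{B_\theta}f_-\le C\theta^{2+2\gamma}\,\sup_{B_1}f_+\,\sup_{B_1}f_-\qquad\text{for every }\theta\in(0,1).$$
\end{lemma}
\begin{proof}
Let
$$J(s)=\frac1{s^4}\int_{B_s}\frac{|\nabla f_+|^2}{|x|^{d-2}}\int_{B_s}\frac{|\nabla f_-|^2}{|x|^{d-2}},$$
and let $t_\pm(s)$ be the fraction of $\partial B_s$ on which $f_\pm>0$. By \cite{acf} (see also \cite[Chapter 12]{cs}), $J(1/2)\le C(\sup f_+\sup f_-)^2$ and
$$sJ'(s)\ge2\big(\Gamma(t_+)+\Gamma(t_-)-2\big)J(s)\qquad\text{for a.e.\ $s$ with $J(s)>0$}.$$
Here $\Gamma(t)$ is the characteristic constant of a spherical cap of relative measure $t$. It is continuous and strictly decreasing on $(0,1)$, it tends to $+\infty$ at $0$, and $\Gamma(t)+\Gamma(1-t)\ge2$. So the factor in brackets is non-negative, and it is at least $c>0$ when $t_++t_-\le1-c_0/3$. By the density assumption, this last inequality holds on a subset of $(c_0s/3,s)$ of length at least $c_0s/(3d)$, for every $s\le1$. Hence $J(c_0s/3)\le(1-c)J(s)$, and $J(s)\le Cs^{4\gamma}J(1/2)$ for some $\gamma>0$ and all $s\le1/2$. By subharmonicity, the density assumption and the Poincar\'e inequality, $\sup_{B_\theta}f_\pm^2\le C\theta^{2-d}\int_{B_{2\theta}}|\nabla f_\pm|^2$. Thus $(\sup_{B_\theta}f_+\sup_{B_\theta}f_-)^2\le C\theta^4J(2\theta)$ for $\theta\le1/4$, and the claim follows.
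\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ratio}]
By (P4), $u$ and $v$ are subsolutions in $\R^d$, and they are solutions in $\Omega$. By the exterior density \eqref{e:density} and De Giorgi's oscillation lemma, they are H\"older continuous across $\partial\Omega\cap K$, with scale invariant estimates. Let $x_0=0\in\partial\Omega\cap K$ and
$$N(r):=\Big(\sup_{B_r}u\ \sup_{B_r}v\Big)^{1/2}.$$

\noindent{\it Step 1. A two-point estimate.} We claim that there is $\gamma>0$ such that, for small $r$ and $\theta\in(0,1)$,
\begin{equation}\label{e:two-point}
\Big|\sqrt{u(x)v(y)}-\sqrt{u(y)v(x)}\Big|\le C\big(\theta^{1+\gamma}+r^\gamma\big)N(r)\qquad\text{for all }x,y\in\overline B_{\theta r}.
\end{equation}
We may assume that $\theta$ is small. We rescale $B_r$ to $B_1$ and divide $u$ and $v$ by their suprema in this ball. The lower order coefficients become $O(r)$, and $|A-A(0)|\le Cr^\beta$. Let $\bar u$ and $\bar v$ solve $\dive(A(0)\nabla\,\cdot\,)=0$ in $\Omega\cap B_{1/2}$ with the boundary values of $u$ and $v$, and extend them by zero to $B_{1/2}$. They take values in $[0,1]$. By Caccioppoli's inequality, $u$ and $v$ are bounded in $H^1(B_{1/2})$. Testing the equations with $u-\bar u$ and $v-\bar v$, we get that these two differences are $O(r^\beta)$ in $H^1(B_{1/2})$. All four functions are uniformly H\"older continuous in $B_{1/4}$. By interpolation, for $\gamma$ small enough,
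\begin{equation}\label{e:freeze}
|u-\bar u|+|v-\bar v|\le Cr^{2\gamma}\quad\text{in }B_{1/4}.
\end{equation}

For $t>0$, let $f=t\bar u-t^{-1}\bar v$. This function vanishes outside $\Omega$, solves the frozen equation in $\Omega\cap B_{1/2}$, and satisfies $f_+\le t$ and $f_-\le t^{-1}$. After a linear change of variables, Lemma \ref{l:acf} gives $-f(x)f(y)\le C\theta^{2+2\gamma}$ for $x,y\in\overline B_\theta$, where we decrease $\gamma$ if necessary. Explicitly,
$$\bar u(x)\bar v(y)+\bar u(y)\bar v(x)-t^2\bar u(x)\bar u(y)-t^{-2}\bar v(x)\bar v(y)\le C\theta^{2+2\gamma}.$$
The supremum in $t$ of the left-hand side is $\big(\sqrt{\bar u(x)\bar v(y)}-\sqrt{\bar u(y)\bar v(x)}\big)^2$. Together with \eqref{e:freeze}, this proves \eqref{e:two-point}.
\smallskip

\noindent{\it Step 2. Linear growth of $N$.} Let $x$ and $y$ be maximum points in $\overline B_{\theta r}$ of $u$ and $v$, respectively. Then $\sqrt{u(y)v(x)}\le\phi(y)\le C\theta r$, and \eqref{e:two-point} gives
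$$\frac{N(\theta r)}{\theta r}\le C+C\Big(\theta^\gamma+\frac{r^\gamma}\theta\Big)\frac{N(r)}r.$$
We fix first $\theta$ and then an upper bound for $r$, so that the coefficient of $N(r)/r$ is at most $\frac12$. By iteration and the monotonicity of $N$, we get $N(r)\le Cr$.
\smallskip

\noindent{\it Step 3. Continuity of $\psi$.} For $x,y\in\Omega$, the left-hand side of \eqref{e:two-point} equals
$$2\sqrt{\phi(x)\phi(y)}\,\sinh\frac{|\psi(x)-\psi(y)|}2.$$
Given a small $\rho$, we choose $r$ and $\theta$ such that $\theta r=\rho$ and $\theta^{1+\gamma}=r^\gamma$. With $\alpha=\min\{\beta,\gamma^2/(1+2\gamma)\}$, Step 2 and Proposition \ref{p:density} give
\begin{equation}\label{e:osc}
\sqrt{\delta(x)\delta(y)}\,|\psi(x)-\psi(y)|\le C\rho^{1+\alpha}\qquad\text{for }x,y\in\Omega\cap B_\rho(x_0).
\end{equation}
By \eqref{e:density}, there are points $y_j\in B_{2^{-j}}(x_0)$ with $\delta(y_j)\ge c2^{-j}$. By \eqref{e:osc}, $\psi(y_j)$ converges, with an error $C2^{-j\alpha}$, to a limit which we call $\psi(x_0)$. Using \eqref{e:osc} again, we obtain two estimates. First, $|\psi(x)-\psi(\hat x)|\le C\delta(x)^\alpha$ if $\hat x$ is a point of $\partial\Omega$ nearest to $x\in\Omega$. Second, $|\psi(x_0)-\psi(x_1)|\le C|x_0-x_1|^\alpha$ for two nearby free boundary points. Together they give the first bound in \eqref{e:ratio}.

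In particular, the oscillation of $\psi$ on $B_{3\delta(x)/4}(x)$ is at most $C\delta(x)^\alpha$. Caccioppoli's inequality for the equation $\dive(\phi^2A(\nabla\psi-b))=0$ shows that the mean of $\phi^2|\nabla\psi|^2$ on $B_{\delta(x)/2}(x)$ is at most $C\delta(x)^{2\alpha}$. A covering argument gives the second bound in \eqref{e:ratio}. Finally, $u=\phi e^\psi$ is comparable to $\delta$ on $K$, and the interior gradient estimate shows that $\nabla u$ is bounded there.
\end{proof}

\begin{remark}
In Section \ref{s:growth}, the set $K$ only determines how small $r$ and $\delta(x)$ have to be; below this threshold the constants do not depend on $K$. Hence the exponents $\gamma$ and $\alpha$ do not depend on $K$.
\end{remark}

\section{Almost-minimality}\label{s:almost}
We set $\DD(\varphi):=\int|\nabla\varphi|_A^2$, and we keep the exponent $\alpha$ of Proposition \ref{p:ratio}.

\begin{theorem}\label{t:almost}
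There are $\Lambda>0$ and $\alpha'\in(0,\alpha)$ such that, for $x_0\in\partial\Omega\cap K$, small $r$, and every $\varphi\ge0$ with $\varphi-\phi\in H^1_0(B_r(x_0))$,
\begin{equation}\label{e:almost}
\DD(\phi)+\Lambda|\Omega|\le\DD(\varphi)+\Lambda|\{\varphi>0\}|+Cr^{d+\alpha'}.
\end{equation}
\end{theorem}

We deduce the theorem from its constrained version, whose proof is given afterwards.

\begin{lemma}\label{l:constrained}
Let $x_1,x_2\in\partial\Omega\cap K$, let $r$ be small and let $S=B_r(x_1)\cup B_r(x_2)$. If $\varphi\ge0$, $\varphi-\phi\in H^1_0(S)$ and $|\{\varphi>0\}|\le m$, then $\DD(\phi)\le\DD(\varphi)+Cr^{d+\alpha/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:almost}]
As in \cite{aac,bl}, we restore the measure by a deformation at another point of the free boundary. We have to do so with a rate. Since $D$ is connected, $d\ge2$ and $0<|\Omega|<|D|$, the set $\partial\Omega\cap D$ contains two distinct points $y_1,y_2$. We fix them, and assume that they belong to $K$.
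\smallskip

\noindent{\it Step 1. Local deformations.} Let $i\in\{1,2\}$ and let $\rho$ be small. By \eqref{e:density}, we can take two non-negative smooth bumps $\eta_1,\eta_2$ at scale $\rho$, of unit mass and supported in $B_\rho(y_i)$, such that $\eta_1$ is supported in $\Omega$ and $\int_{\R^d\setminus\Omega}\eta_2\ge c$. Solving $\dive\xi=\eta_1-\eta_2$ and multiplying by a constant, we obtain a field $\xi\in C^\infty_c(B_\rho(y_i);\R^d)$ with
$$|\nabla\xi|\le C\qquad\text{and}\qquad\int_\Omega\dive\xi=\rho^d.$$
For $|t|\le c$, let $\phi_t=\phi\circ(\mathrm{Id}+t\xi)^{-1}$. We freeze $A$ at $y_i$, change variables and use \eqref{e:energy}. This gives
\begin{align*}
|\{\phi_t>0\}|-m&=t\rho^d+O(t^2\rho^d),\\
\DD(\phi_t)-\DD(\phi)&=-\Lambda_i(\rho)\,t\rho^d+O(t^2\rho^d+\rho^{d+\beta}),
\end{align*}
for some number $\Lambda_i(\rho)$ with $|\Lambda_i(\rho)|\le C$. So, for every $|\sigma|\le c\rho^d$, we can modify $\phi$ in $B_\rho(y_i)$ in such a way that the measure changes by exactly $\sigma$ and $\DD$ increases by at most
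\begin{equation}\label{e:price}
-\Lambda_i(\rho)\,\sigma+C\sigma^2\rho^{-d}+C\rho^{d+\beta}.
\end{equation}

\noindent{\it Step 2. The multiplier.} Let $\rho'\in[\rho/2,2\rho]$ and $\sigma=\pm\rho^{d+\alpha/4}$. We change the measure by $\sigma$ in $B_\rho(y_1)$ and by $-\sigma$ in $B_{\rho'}(y_2)$. By Lemma \ref{l:constrained} and \eqref{e:price}, $|\Lambda_1(\rho)-\Lambda_2(\rho')|\le C\rho^{\alpha/4}$. Summing over dyadic scales, we find $\Lambda\in\R$ such that
$$|\Lambda_i(\rho)-\Lambda|\le C\rho^{\alpha/4}\qquad\text{for }i=1,2.$$

\noindent{\it Step 3. Conclusion.} Let $\varphi$ be as in the statement, and let $\sigma=|\{\varphi>0\}|-m$, so that $|\sigma|\le Cr^d$. Define $\rho\ge r$ by $r^d=\rho^{d+\alpha/4}$. At least one of the balls $B_\rho(y_i)$ is disjoint from $B_\rho(x_0)$, and we change the measure there by $-\sigma$. Lemma \ref{l:constrained} at scale $\rho$ gives
$$\DD(\phi)\le\DD(\varphi)+\Lambda\sigma+C\big(\rho^{\alpha/4}r^d+r^{2d}\rho^{-d}+\rho^{d+\alpha/2}\big).$$
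Each of the three error terms equals $r^{d+\alpha'}$, with $\alpha'=d\alpha/(4d+\alpha)$. This proves \eqref{e:almost}.

It remains to check that $\Lambda>0$. Let $z$ be the lifting of $\phi$ in $B_r(y_1)$. By \eqref{e:upper}, \eqref{e:energy}, \eqref{e:gain} and the Poincar\'e inequality, the lower order terms of $\GG(\phi)-\GG(\phi+z)$ are $O(r^{d+1})$. So \eqref{e:lift2} and \eqref{e:gain} give $\DD(\phi)-\DD(\phi+z)\ge cr^d$ for small $r$. Since $\{\phi+z>0\}\supset\Omega$, this is compatible with \eqref{e:almost} only if $\Lambda>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:constrained}]
We may assume that $\DD(\varphi)\le\DD(\phi)$. After a truncation in $S$, which does not change the positivity set, we may also assume that $\varphi\le Cr$ in $S$. By \eqref{e:upper} and \eqref{e:energy},
\begin{equation}\label{e:GD}
\GG(\varphi)-\GG(\phi)=\DD(\varphi)-\DD(\phi)+O(r^{d+1}).
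\end{equation}
Let $\chi\in C^\infty_c(B_{3r}(x_1)\cup B_{3r}(x_2))$ be equal to $1$ on $B_{2r}(x_1)\cup B_{2r}(x_2)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/r$. We cut off the flux by setting $X=(1-\chi)W$. Then $\varphi X=(1-\chi)\phi W$, and
\begin{equation}\label{e:TT}
\TT(\varphi,X)\le\TT(\phi,W)+Cr^{d+1}.
\end{equation}

The pair $(\varphi,X)$ need not be admissible, so we use Lemma \ref{l:picone}(b). Let $U=\{\varphi>0\}$ and $s=r^{d+1}$. Since $\lambda_1(U)\ge0$, there is $0\le w\in H^1_0(U)$ with $Lw+sw=1$ in $U$. We claim that
\begin{equation}\label{e:w}
c\,\delta^2\le w\le Cr^{-d-1}\qquad\text{on }\Omega\cap\{\nabla\chi\ne0\}.
\end{equation}
The upper bound is Lemma \ref{l:abp}. For the lower bound, let $x$ belong to this set and let $\varrho=\delta(x)/3\le r$. Then $B_\varrho(x)\subset\Omega\setminus S\subset U$. Lemma \ref{l:picone}(a) with a cut-off function gives $\fint_{B_{\varrho/2}(x)}w^{-1}\le C\varrho^{-2}$. Hence $\fint_{B_{\varrho/2}(x)}w\ge c\varrho^2$, and the weak Harnack inequality gives $w(x)\ge c\varrho^2$.

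Let $F_\eps=\log\frac{w+\eps}{\varphi+\eps}$. On $\Omega\cap\{\nabla\chi\ne0\}$ we have $\varphi=\phi$ and $\delta\le3r$. So, by \eqref{e:w} and Proposition \ref{p:density},
$$\phi\,|F_\eps|\le\phi\,|\log(w/\phi)|\le C\delta\big(|\log\delta|+|\log r|\big)\le Cr|\log r|.$$
Since $\dive(\phi AW)=0$, it follows from \eqref{e:ratio} that
$$\int\varphi\la X,\nabla F_\eps\ra=\int F_\eps\,\phi\la W,\nabla\chi\ra\le C|\log r|\int_{\{\chi>0\}}|W|\le Cr^{d+\alpha}|\log r|.$$
Lemma \ref{l:picone}(b) with $\mu=-s$ now gives $\GG(\varphi)+\TT(\varphi,X)\ge-Cr^{d+\alpha/2}$. Since $\GG(\phi)+\TT(\phi,W)=0$, the claim follows from \eqref{e:GD} and \eqref{e:TT}.
\end{proof}

\section{Regularity of the free boundary}\label{s:regularity}
For a non-negative $w\in H^1(B_1)$, we set $\FF(w):=\int_{B_1}|\nabla w|^2+|\{w>0\}\cap B_1|$. We call $w$ a \emph{$\sigma$-minimizer} if $\FF(w)\le\FF(w')+\sigma$ for all $w'\ge0$ with the same trace on $\partial B_1$. We call it \emph{$\eps$-flat} if $|w(y)-(y\cdot\nu)_+|\le\eps$ in $B_1$ for some unit vector $\nu$. The regularity of the free boundaries of almost-minimizers is due to David, Engelstein and Toro \cite{det}. We use it in the following form, proved by De Silva and Savin.

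\begin{theorem}[{\cite[Lemma 4.5]{ds}}]\label{t:ds}
Given $\ell>0$ and $\kappa\in(0,1)$, there are $\eps_0,\eta\in(0,1)$ with the following property. Let $w\ge0$ be $\ell$-Lipschitz in $B_1$, with $0\in\partial\{w>0\}$. If $w$ is an $\eps$-flat $\eps^{d+4}$-minimizer for some $\eps\le\eps_0$, then $w(\eta\,\cdot)/\eta$ is $\eps\eta^\kappa$-flat.
\end{theorem}

The functions $v$ and $\phi$ need not be Lipschitz inside $\Omega$, since $V$ is only bounded. For this reason we apply Theorem \ref{t:ds} to $u$. The higher regularity is postponed to Lemma \ref{l:higher}.

\begin{proof}[Proof of Theorem \ref{t:general}]
The existence, the properties of $\Omega$ and claim (i) are contained in Remark \ref{r:existence}, Lemmas \ref{l:above} and \ref{l:open}, and Propositions \ref{p:density} and \ref{p:ratio}. (As $\Omega$ is open and connected, $u$ and $v$ are unique up to multiplicative constants.) Claim (iii) is part of Lemma \ref{l:higher} below. We prove (ii).
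\smallskip

\noindent{\it Step 1. Almost-minimality of $u$.} For $x_0\in\partial\Omega\cap K$, we define
$$u_{r,x_0}(y):=\frac{e^{-\psi(x_0)}}{r\sqrt\Lambda}\,u\big(x_0+rA(x_0)^{1/2}y\big).$$
For small $r$, these functions are uniformly Lipschitz in $B_1$, and $\sup_{B_s}u_{r,x_0}\ge cs$ for $s\le1$. We claim that
\begin{equation}\label{e:u-almost}
u_{r,x_0}\ \text{ is a $Cr^{\alpha'}$-minimizer.}
\end{equation}
Let $u_0=e^{-\psi(x_0)}u=\phi\,e^{\psi-\psi(x_0)}$. By \eqref{e:ratio}, \eqref{e:upper} and \eqref{e:energy},
$$\int_{B_{2R}(x_0)}|\nabla(u_0-\phi)|^2+R^{-2}(u_0-\phi)^2\le CR^{d+2\alpha}\qquad\text{for small }R.$$
Let $\chi$ be a cut-off function equal to $1$ on $B_R(x_0)$ and supported in $B_{2R}(x_0)$. The function $\phi'=\chi u_0+(1-\chi)\phi$ has positivity set $\Omega$, and $\DD(\phi')=\DD(\phi)+O(R^{d+\alpha})$. A modification of $u_0=\phi'$ inside $B_R(x_0)$, extended by $\phi'$, is a competitor for $\phi$ in $B_{2R}(x_0)$. By Theorem \ref{t:almost}, $u_0$ minimizes $\DD+\Lambda|\{\,\cdot>0\}|$ in $B_R(x_0)$ up to an error $CR^{d+\alpha'}$. Only competitors with energy $O(R^d)$ in this ball matter. For them, replacing $A$ by $A(x_0)$ costs $O(R^{d+\beta})$. We take $R=Cr$ and change variables to obtain \eqref{e:u-almost}.
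\smallskip

\noindent{\it Step 2. Flat points.} We apply Theorem \ref{t:ds} with $\kappa=\alpha'/(d+4)$. Let $r$ be so small that the error in \eqref{e:u-almost} is at most $\eps_0^{d+4}$. Then, at scale $\eta^jr$, the error is at most $(\eps_0\eta^{j\kappa})^{d+4}$.

Suppose that $u_{r,x_0}$ is $\frac{\eps_0}2$-flat for such an $r$. By continuity, $u_{r,x}$ is $\eps_0$-flat for all $x\in\partial\Omega$ near $x_0$. Theorem \ref{t:ds} can be iterated at each of these points, and it gives, uniformly in $x$,
\begin{equation}\label{e:expansion}
u(x')=\big(p_x\cdot(x'-x)\big)_++O(|x'-x|^{1+\kappa}),\qquad A(x)p_x\cdot p_x=\Lambda e^{2\psi(x)}.
\end{equation}
Comparing the expansions at two points, we see that $x\mapsto p_x$ is $C^{0,\kappa}$. By the non-degeneracy of $u$, it follows that $\Omega$ is a $C^{1,\kappa}$ epigraph near $x_0$ (see \cite[Chapter 8]{vel}). By the continuity of $\psi$, the function $v=e^{-2\psi}u$ is differentiable at $x$ from inside $\Omega$, with gradient $e^{-2\psi(x)}p_x$. Hence $A\nabla u\cdot\nabla v=\Lambda$ at $x$.

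We define $\Reg$ as the set of the points $x_0\in\partial\Omega\cap D$ at which some limit of $u_{r,x_0}$, as $r\to0$, has the form $(y\cdot\nu)_+$, and $\Sing$ as its complement in $\partial\Omega\cap D$. We have shown that $\Reg$ is relatively open, that it has the required properties, and that it contains every point at which $u_{r,x_0}$ is $\frac{\eps_0}2$-flat for one small $r$.
\smallskip

\noindent{\it Step 3. Singular points.} We follow the argument of Weiss \cite{weiss}; see also \cite[Chapters 6, 9 and 10]{vel}. Write $u_r=u_{r,x_0}$. Along a subsequence of any sequence $r_n\to0$, the functions $u_{r_n}$ converge locally uniformly to some $w\not\equiv0$. In each fixed ball they are minimal up to an error tending to zero, so the usual gluing argument shows that $w$ is a global minimizer. Let $\mathcal W(r)=\FF(u_r)-\int_{\partial B_1}u_r^2$, and let $\hat u_r$ be the one-homogeneous extension of the trace of $u_r$ on $\partial B_1$. Weiss' identity reads
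$$\mathcal W'(r)=\frac dr\big(\FF(\hat u_r)-\FF(u_r)\big)+\frac1r\int_{\partial B_1}|y\cdot\nabla u_r-u_r|^2.$$
By \eqref{e:u-almost}, the first term is at least $-Cr^{\alpha'-1}$. As $\mathcal W$ is bounded, the second term is integrable near $r=0$, and so $w$ is one-homogeneous. By \cite{weiss}, the singular set of $w$ is empty if $d<d^*$, is contained in $\{0\}$ if $d=d^*$, and has dimension at most $d-d^*$ if $d>d^*$. In particular, $\Sing=\emptyset$ if $d<d^*$.

Suppose that $x_n\in\Sing$ and $A(x_0)^{-1/2}(x_n-x_0)/r_n\to\bar y$. By the continuity of $A$ and $\psi$, for each $s>0$ the functions $u_{sr_n,x_n}$ converge to $w(\bar y+s\,\cdot)/s$. Thus $\bar y$ is a free boundary point of $w$, and by Step 2 it is a singular one. If $d=d^*$, the choice $r_n=|x_n-x_0|$ shows that $\Sing$ cannot accumulate at $x_0$. If $d>d^*$, suppose that $\mathcal H^q(\Sing)>0$ for some $q>d-d^*$, and blow up at a point where $\Sing$ has positive upper $\mathcal H^q_\infty$-density. By the upper semicontinuity of $\mathcal H^q_\infty$, the singular set of some blow-up has positive $\mathcal H^q$ measure, which is impossible.
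\end{proof}

\begin{lemma}[Higher regularity]\label{l:higher}
If $A$ is Lipschitz, then $\Reg$ is $C^{1,\kappa}$ for every $\kappa<1$. Suppose in addition that, near $x_0\in\Reg$, $A$ and $P$ are smooth and $V$ coincides in $\Omega$ with a smooth function of $(x,\nabla u)$. Then $\Reg$ is $C^\infty$ near $x_0$.
\end{lemma}
\begin{proof}
Near $x_0$, the gradient of $u$ is H\"older continuous up to the boundary, and we may assume that $\partial_du>0$. Let $y=\Psi(x)=(x',u(x))$ be the hodograph map, with inverse $x=(y',h(y))$, defined on a half-ball in $\{y_d\ge0\}$. The free boundary is the graph of $h(\cdot,0)$. For any vector field $T$, we have $\dive_y(\partial_dh\,D\Psi\,T)=\partial_dh\,\dive_xT$ in the weak sense.

We first take $T=\phi AW$. Since $\phi^2=u^2e^{-2\psi}$, the bounded function $\hat\psi=\psi\circ\Psi^{-1}$ is a finite energy solution of
\begin{equation}\label{e:degenerate}
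\dive\big(y_d^2(\hat A\nabla\hat\psi-\hat b)\big)=0,\qquad\hat A=e^{-2\hat\psi}\partial_dh\,D\Psi A\,D\Psi^T,\quad\hat b=\tfrac12e^{-2\hat\psi}\partial_dh\,D\Psi\,V,
\end{equation}
with the natural boundary condition. By \cite[Theorem 1.1]{ttv}, such a solution is $C^{k+1,\kappa}$ up to $\{y_d=0\}$ whenever $\hat A,\hat b\in C^{k,\kappa}$, for $k\ge0$ and $\kappa\in(0,1)$. At this stage $\hat A$ is continuous and $\hat b$ is bounded. Campanato's comparison with the homogeneous equation with frozen coefficients, whose solutions are Lipschitz by the same theorem, gives $\hat\psi\in C^{0,\kappa}$ for every $\kappa<1$.

We next take $T=2\,\partial_du\,A\nabla u-|\nabla u|_A^2e_d$, whose divergence is the bounded function
$$g=2\,\partial_du\,(V\cdot\nabla u+Pu)-(\partial_dA)\nabla u\cdot\nabla u.$$
Let $F(x,p)=A(x)n\cdot n/p_d$, where $n=(-p',1)$. Its Hessian in $p$ is positive definite for $p_d>0$, and $\partial_dh\,D\Psi\,T=-F_p(y',h,\nabla h)$. By \eqref{e:expansion}, $h$ solves the uniformly elliptic conormal problem
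\begin{equation}\label{e:conormal}
\begin{cases}
-\dive F_p(y',h,\nabla h)=g\,\partial_dh&\text{in }\{y_d>0\},\\
-F_{p_d}(y',h,\nabla h)=\Lambda e^{2\hat\psi}&\text{on }\{y_d=0\}.
\end{cases}
\end{equation}
The Schauder theory for such problems \cite{lieb} gives $h\in C^{1,\kappa}$ for every $\kappa<1$.

Under the additional assumptions, $g$, $\hat A$ and $\hat b$ are smooth functions of $(y,h,\nabla h,\hat\psi)$. Suppose that $h\in C^{k,\kappa}$ and $\hat\psi\in C^{k-1,\kappa}$ for some $k\ge1$. Then $\hat\psi\in C^{k,\kappa}$ by \eqref{e:degenerate}, and in turn $h\in C^{k+1,\kappa}$ by \eqref{e:conormal}. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:joint}]
The set $\Omega$ solves \eqref{e:problem} for the drift $V$, so Theorem \ref{t:main} applies. We recall the form of the optimal drift \cite{hnr,rtv}. Let $V'=-\tau\nabla u/|\nabla u|$ on $\{\nabla u\ne0\}$ and $V'=0$ elsewhere, and let $v'>0$ be the adjoint principal eigenfunction for $V'$ in $\Omega$. By optimality,
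$$0\le\big(\lambda_1(\Omega,V')-\lambda_1(\Omega,V)\big)\int uv'=-\int\big(\tau|\nabla u|+V\cdot\nabla u\big)v'.$$
The last integrand is non-negative, so $V=V'$ a.e.\ on $\{\nabla u\ne0\}$. Near a point of $\Reg$, $|\nabla u|$ is bounded away from zero in $\Omega$. There $V$ is a smooth function of $\nabla u$, and Lemma \ref{l:higher} applies.
\end{proof}

\end{document}
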